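\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathsf g}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}

\title{The smallest singular value beyond universality,\\ under a fourth moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $1/n$ correction to the law of the smallest singular value of an $n+\nu$ by $n$ matrix with independent real or complex entries, assuming only that their fourth moments are bounded. The correction is proportional to a truncated kurtosis, and the remaining error is $O(n^{-2})$, uniformly in the threshold. Edelman, Guionnet and P\'ech\'e obtained this correction, with error $o(1/n)$, for complex entries with a Gaussian component and subexponential tails. Our result covers discrete laws, including random signs, and gives the optimal rate in the universality theorem of Tao and Vu.
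\end{abstract}

\section{Beyond Gaussian divisibility}

The smallest singular value of a large, nearly square matrix with independent entries has a limiting law which does not depend on the entries. To use that law at finite $n$, one would like to know how far off it is, and in which direction.

Edelman, Guionnet and P\'ech\'e \cite{EGP} answered this question for complex matrices $W+aV$, where $V$ is Gaussian, $a>0$ is fixed and the entries of $W$ have subexponential tails. At each fixed threshold, the distribution function differs from the Gaussian one by an explicit multiple of the kurtosis divided by $n$, up to $o(1/n)$. Their proof relies on a determinantal formula, which requires both the Gaussian component and complex entries. Their simulations point to more: the same correction appears for uniform and Bernoulli entries, and their examples are displayed with an error $O(n^{-2})$.

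Much less has been proved for general entries. Tao and Vu \cite{TV} established universality with error $n^{-c}$, assuming a large number of moments; see \cite{CL} for sparse matrices. Wang \cite{Wang} obtained the rate $n^{-1/2+\varepsilon}$ for subexponential entries, which is the best general rate we know of. Terms of order $1/n$ also matter for the Spielman--Teng conjecture on sign matrices, as observed in \cite{SSS}. In their recent proofs of that conjecture, He and Cheng \cite{HC} and Gong \cite{Gong} give a one-sided bound of this order at small thresholds.

In this article we prove the expansion for real and complex entries under the one hypothesis needed to state it, namely bounded fourth moments. The error is $O(n^{-2})$ at all thresholds at once (Theorem~\ref{main}).

The mechanism is an approximate symmetry of the hard edge. Rescaling one row by a bounded factor changes the small singular values by a relative amount of order $1/n$ only. Combined with rotation invariance, this produces a cancellation in the fourth order term of the Lindeberg exchange. Cancellations at different entries multiply. As a result, to any polynomial accuracy, we need only consider matrices with boundedly many non-Gaussian entries (Theorem~\ref{cluster}), and these can be treated by an exact formula.

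To run this argument we first replace the indicator of the event by a smooth function with almost the same expectation. That step adapts known tools. They are the resolvent method at the hard edge \cite{CMS}, the net argument for least common denominators of Rudelson and Vershynin \cite{RV} with devices from \cite{Ver,LTV}, decoupling of quadratic forms as in \cite{CTV}, and Taylor expansion of a small nonlinear phase as in \cite{Ber}. Related Fourier estimates for the Schur complement of one row appear in \cite{HC,Gong}.

\section{Discussion and examples}

\subsection{Preliminaries: kurtosis}

Let $\K$ be $\mathbb R$ or $\mathbb C$, and let $\beta=1$ or $2$ accordingly. Fix a constant $C_4\ge3$.

\begin{definition}
A $\K$-valued random variable $\xi$, or its law, is \emph{standard} if
\[
\E\xi=0,\qquad \E|\xi|^2=1,\qquad \E|\xi|^4\le C_4,
\]
and, when $\beta=2$, $\E\xi^2=0$. Its \emph{kurtosis} is $\kappa=\E|\xi|^4-1-2/\beta$.
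\end{definition}

The standard Gaussian law, denoted by $\g$, has $\kappa=0$. Real uniform, sign and centered exponential variables have $\kappa=-6/5$, $-2$ and $6$. For a complex variable with i.i.d.\ real and imaginary parts, $\kappa$ is half of the real kurtosis used in \cite{EGP}.

In the two examples below, which are cases of Corollary~\ref{cor}, the entries are i.i.d.\ with a finite sixth moment.

\subsection{Example: square complex matrices}

Uniformly in $s\ge0$,
\[
\PP\bigl(n\sigma_{\min}^2\le s\bigr)=1-e^{-s}+\frac{\kappa}{n}\,se^{-s}+O(n^{-2}).
\]
This is the integrated form of the formula tested numerically in \cite[Section~2.3]{EGP}, where the entries have variance $2$.

\subsection{Example: square real matrices}

For every $K$, uniformly in $t\ge n^{-K}$,
\[
\PP\bigl(\sqrt n\,\sigma_{\min}\le t\bigr)=1-e^{-t-t^2/2}
+\frac{2\kappa-1}{4n}\,t(1+t)e^{-t-t^2/2}+O\Bigl(\frac{\min(t,1)}{n^2}\Bigr).
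\]
For random signs and $n^{-K}\le t\le 1/n$, the probability is therefore
\[
t\Bigl(1-\frac5{4n}+O(n^{-2})\Bigr).
\]
The upper bound proved in \cite{HC,Gong} is $t(1-\frac1{2n}+o(\frac1n))$. That bound extends to exponentially small $t$, which our result does not reach.

\section{Models and results}

Fix an integer $\nu\ge0$ and put $p=n+\nu$. Let $A$ be a $p\times n$ matrix with independent standard entries. Their laws $\mu_e$, $e=(i,j)$, may differ from each other and may depend on $n$. Set
\[
\Lambda(A)=n\lambda_{\min}(A^*A),\qquad F_A(s)=\PP(\Lambda(A)\le s).
\]
We write $F_n$ for $F_A$ when all entries have law $\g$, and $F_\infty=\lim F_n$. We also write $\bar F=1-F$ and $s_*=\min(1,\sqrt s)$. The \emph{truncated kurtosis} of $A$ is
\[
\kappa_n=\frac1{pn}\sum_{i,j}\E\frac{|A_{ij}|^4}{1+|A_{ij}|^2/n}-1-\frac2\beta .
\]

\begin{theorem}\label{main}
For every $K$, uniformly in $s\ge0$,
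\[
F_A(s)=F_n(s)+\frac{\kappa_n}{n}\,sF_n'(s)+O\Bigl(\frac{s_*}{n^2}+\frac1{n^K}\Bigr).
\]
The implied constant depends only on $K$, $\nu$ and $C_4$. At $s=0$, $sF_n'(s)$ is read as $0$.
\end{theorem}

\begin{corollary}\label{cor}
With the same uniformity,
\begin{equation}\label{limit}
F_A(s)=F_\infty(s)+\Bigl(\kappa_n+\frac{\nu+1}2-\frac1\beta\Bigr)\frac{sF_\infty'(s)}n
+O\Bigl(\frac{s_*}{n^2}+\frac1{n^K}\Bigr).
\end{equation}
Suppose the entries are copies of a fixed variable $\xi$, and replace $\kappa_n$ by $\kappa$ in either expansion. Then the supremum over $s$ of the error is $o(1/n)$. It is $O(n^{-2})$ if and only if $\E|\xi|^6<\infty$.
\end{corollary}

\paragraph{Note.}
In particular $\sup_s|F_A-F_\infty|=O(1/n)$. For a fixed entry law this is the exact order, unless $\kappa=1/\beta-(\nu+1)/2$. The order $n^{-2}$ of the error is also optimal; see Remark~\ref{sharp}. Our constants are not of practical size.

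\paragraph{Note.}
For $\beta=2$ the Gaussian part of the coefficient in \eqref{limit} is $\nu/2$. This agrees with Theorem~4.2 of \cite{EGP}; Corollary~3.2 there prints $\nu$ in its place.

\medskip
Theorem~\ref{main} comes from an expansion to all orders. For a set $E$ of entries, let
\[
\Delta_E(s)=\int\one\{\Lambda>s\}\prod_{e\in E}d(\mu_e-\g)\prod_{e\notin E}d\g .
\]
This quantity only involves matrices which are Gaussian outside $E$.

\begin{theorem}\label{cluster}
For every fixed $r\ge1$, uniformly in $s\ge0$,
\[
\bar F_A(s)=\sum_{|E|<r}\Delta_E(s)+O(n^{-r/7}).
\]
\end{theorem}

Throughout, $n$ is large and the constants $c,C$ may depend on all fixed parameters. A quantity is \emph{negligible} if it is $O(n^{-K})$ for every $K$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability.

\section{Smallest singular values of Gaussian matrices}

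\subsection{Exact formulas}

Put $b=\beta/2$, $a=b(\nu+1)-1$ and $\sigma=s/n$. If $G$ is a $p\times n$ Gaussian matrix, then $M=G^*G$ has density proportional to $(\det M)^ae^{-b\tr M}$. For $\nu=0$, Edelman's formulas \cite{Ede} give $F_n(s)\le\sqrt s$, and they give $\bar F_\infty(s)=e^{-\sqrt s-s/2}$ for $\beta=1$ and $e^{-s}$ for $\beta=2$. Adding rows increases $M$, so $F_n(s)\le\sqrt s$ for all $\nu$.

Write $\E_s[\,\cdot\,]=\E[\one\{M>\sigma\}\,\cdot\,]$ and $t_j=\tr(\sigma M^{-1})^j$. For Hermitian $B>-I$, translating $M$ by $\sigma B$ gives
\begin{equation}\label{shift}
\Psi_n(B):=\PP\bigl(M>\sigma(I+B)\bigr)=\E_s\bigl[\det(I+\sigma M^{-1}B)^a\,e^{-b\sigma\tr B}\bigr].
\end{equation}

\begin{lemma}\label{gauss}
Fix $j,m,r\ge1$. Then
\[
\bar F_n(s)\le Cs^{-m},\qquad \E_s(s+t_1)^j\le Cs_*,\qquad (1+s)^m|s^jF_n^{(j)}(s)|\le Cs_* .
\]
The differential of $\Psi_n$ at $0$ is $n^{-1}s\bar F_n'(s)\tr B$. On bounded sets of matrices $B\ge0$ supported in the upper left $r\times r$ corner, the derivatives of $\Psi_n$ of order $j$ are $O(s_*n^{-j})$.
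\end{lemma}

\begin{proof}
Let $\chi_d^2$ denote the squared norm of a standard Gaussian vector in $\K^d$. Write $G=[Y,z]$ and apply $G$ to the vector $(-Y^+z,1)$, where $Y^+$ is the pseudoinverse. The image has squared norm $\chi^2_{\nu+1}$, and $\|Y^+z\|^2$ has the law of a ratio $\chi^2_{n-1}/\chi^2_{\nu+2}$. Hence every moment of $\Lambda(G)$ is bounded, which gives the first estimate.

Let $M'$ be $M$ with $d$ rows and the same columns deleted. By interlacing, $t_1\le ds/\Lambda+\sigma\tr M'^{-1}$. The diagonal entries of $M'^{-1}$ have law $1/\chi^2_{\nu+d+1}$, so for large fixed $d$ the last term has $L^{2j}$ norm $O(s)$. For $s\ge1$ the second estimate follows by Cauchy--Schwarz and the first. For $s\le1$ it follows from
\[
\E_s(s/\Lambda)^j\le s\int_s^\infty F_n(y)y^{-2}\,dy\le2\sqrt s .
\]
The third estimate is obtained by differentiating $\Psi_n(tI)=\bar F_n((1+t)s)$ in \eqref{shift}. This identity also gives the differential at $0$, which is a multiple of the trace by conjugation invariance.

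Finally, let $S$ be the corner of $\sigma M^{-1}$. The eigenvectors of $M$ are Haar distributed and independent of its eigenvalues, so
$\E_s(\sigma+\|S\|)^j\le Cn^{-j}\E_s(s+t_1)^j$. On $\{M>\sigma\}$ we have $0\le S\le I$ and $\det(I+SB)\ge1$. The last claim follows by differentiating \eqref{shift}.
\end{proof}

\subsection{Gaussian matrices with a prescribed corner}

For $X\in\K^{r\times r}$, let $\Phi(X)$ be the probability that $\Lambda>s$ when the upper left corner of $G$ is replaced by $X$.

\begin{proposition}\label{corner}
For fixed $r$, uniformly in $s\le n$ and in $X$,
\[
\Phi(X)=\Phi_0+\frac{s\bar F_{n-r}'(s)}n\tr\Bigl(I+\frac{X^*X}n\Bigr)^{-1}
+\frac1{n^2}\mathcal R\Bigl(\frac X{\sqrt n}\Bigr)+O(e^{-cn}).
\]
Here $\Phi_0$ does not depend on $X$. The function $\mathcal R$ is invariant under left and right rotations, and each of its derivatives is $O(s_*)$ on all of $\K^{r\times r}$.
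\end{proposition}

\begin{proof}
The first $r$ columns have Gram matrix $W=X^*X+W_0$, where $W_0$ is Wishart with $p-r$ degrees of freedom. A left rotation depending on these columns brings the matrix to the form
$\left(\begin{smallmatrix}W^{1/2}&H\\0&G'\end{smallmatrix}\right)$, where $H$ and $G'$ are Gaussian and $W,H,G'$ are independent. If $W>\sigma$, a Schur complement shows that $\Lambda>s$ exactly when
\[
G'^*G'>\sigma\bigl(I+H^*(W-\sigma)^{-1}H\bigr).
\]
Given $W$ and $V=HH^*$, this has probability
\begin{equation}\label{step}
\Psi_{n-r}(B),\qquad B=V^{1/2}(W-\sigma)^{-1}V^{1/2},
\end{equation}
where $\Psi_{n-r}$ is taken with the same $\sigma$.

At a cost $O(e^{-cn})$, condition on $\|W_0/n-I\|\le1/2$ and $\|V/n-I\|\le1/2$. Put $x=X/\sqrt n$, $\tilde W=(W_0-\sigma)/n$ and $\tilde V=V/n$. The matrix $(x^*x+\tilde W)^{-1}$ is a block of the inverse of
$\left(\begin{smallmatrix}\tilde W&x^*\\-x&I\end{smallmatrix}\right)$, whose Hermitian part is at least $1/3$. Thus $B$ and its derivatives in $(x,\tilde W,\tilde V)$ are bounded uniformly in $x$.

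Both $\tilde W$ and $\tilde V$ have mean $I+O(1/n)$ and variance $O(1/n)$. Taylor's formula gives $\E\tr B=\tr(I+x^*x)^{-1}+O(1/n)$, together with all derivatives in $x$. By Lemma~\ref{gauss},
\[
\Psi_{n-r}(B)=\Psi_{n-r}(0)+n^{-1}s\bar F_{n-r}'(s)\tr B+O(s_*n^{-2}),
\]
together with all derivatives in $B$. The expansion follows. The conditioning is rotation invariant, so $\mathcal R$ is too.
\end{proof}

\subsection{Asymptotics of the Gaussian distribution}

The next expansion is known for $\beta=2$ \cite{Bor,PS} and for integer $a$ \cite{FT}; see also \cite{FRS}. We include a proof because we need every $\nu$ and uniformity in $s$.

\begin{proposition}\label{Fn}
Up to negligible errors, uniformly in $s$,
\[
F_n(s)=F_\infty(s)+\frac a{\beta n}sF_\infty'(s)+O(s_*n^{-2}),\qquad
sF_n'(s)=sF_\infty'(s)+O(s_*/n).
\]
\end{proposition}

\begin{proof}
Let $\psi(t)=\Psi_n(te_1e_1^*)$ and $S=\sigma(M^{-1})_{11}$. Given the eigenvalues, $S$ has mean $t_1/n$ and second moment $(bt_1^2+t_2)/(n(bn+1))$. By \eqref{shift},
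\[
\psi''(0)=\E_s[(aS-b\sigma)^2-aS^2],\quad s\bar F_n'=\E_s[at_1-bs],\quad
s^2\bar F_n''=\E_s[(at_1-bs)^2-at_2].
\]
Integrate by parts in the eigenvalue density along the vector field $\sum_i(\sigma-\sigma^2/\lambda_i)\partial_{\lambda_i}$. There is no boundary term at $\lambda_i=\sigma$, and we obtain
\[
\E_s[(a+b-1)t_2-bt_1^2]=\E_s[at_1-bs+b\sigma t_1].
\]
Together these identities give $n^2\psi''(0)=s^2\bar F_n''+(a/b)s\bar F_n'+O(s_*/n)$.

For $s\le n$, apply \eqref{step} in dimension $n+1$, with $r=1$ and a Gaussian corner. Then $B=\chi^2_n/(\chi^2_{p+1}-\sigma)$. Conditioning both variables to lie in $[n/2,3n/2]$, we have
\[
\E B=1-\frac a{bn}+O\Bigl(\frac{1+s}{n^2}\Bigr),\qquad \E B^2=1+O(1/n).
\]
Expanding $\psi$ to second order yields, up to a negligible error,
\[
\bar F_{n+1}\bigl((1+\tfrac1n)s\bigr)=\E\psi(B)
=\bar F_n\bigl((1+\tfrac1n-\tfrac a{\beta n^2})s\bigr)+O(s_*n^{-3}).
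\]
For $s>n$ the two tail probabilities are negligible. So the increments in $n$ of $F_n((1-\frac a{\beta n})s)$ are $O(s_*n^{-3})$ plus a negligible term. We sum them, noting that $F_\infty$ inherits the derivative bounds of Lemma~\ref{gauss}. This proves the first claim. The second follows by taking a difference quotient between $s$ and $(1+1/n)s$.
\end{proof}

\section{Smoothing at the hard edge}

\subsection{Preliminary estimates}

A \emph{background} is the law of a matrix with $n+O(1)$ rows and columns and independent entries, all standard except for $O(1)$ \emph{exceptional} entries, whose laws are arbitrary. Estimates are uniform over backgrounds, given these implied constants and $C_4$. We allow $C_4$ to grow by a constant factor. For a vector $x$, we write $x_J$ for the vector whose coordinates outside $J$ are set to zero, and similarly for the rows of a matrix.

By Taylor's formula there is $c_0>0$ such that every standard $\xi$ satisfies
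\begin{equation}\label{char}
1-|\E e^{i\Re\bar\xi t}|^2\le|t|^2\quad(t\in\K),\qquad
1-|\E e^{i\Re\bar\xi t}|^2\ge|t|^2/4\quad(|t|\le c_0).
\end{equation}

\begin{lemma}\label{vec}
Let $x$ be a column of a background, let $Q\ge0$ be deterministic, and let $\varepsilon>0$.
\begin{enumerate}
\item[(a)] W.o.p., if $\|x\|_\infty\le n^{0.41}$ then $x^*Qx\le n^\varepsilon(\tr Q+n^{0.82}\max_iQ_{ii})$.
\item[(b)] If $\tr Q\ge n^\varepsilon\|Q\|$, then $x^*Qx\ge c\tr Q$ w.o.p.
\item[(c)] Let $V$ have a fixed number $m$ of orthonormal columns, with entries bounded by $n^{-1/3}$. Let $J$ contain each index with probability $\rho$, independently of each other and of $x$. For $\rho,t\in[n^{-0.1},1]$,
\[
\PP(\|V^*x_J\|\le t\sqrt\rho)\le Ct^m .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Exceptional coordinates are absorbed by the second term. Truncate the others at $n^{0.41}$. The resulting vector $\tilde x$ has $\|\E\tilde x\|\le1$. By Rosenthal's inequality in Hilbert space, every $L^j$ norm of $\|Q^{1/2}(\tilde x-\E\tilde x)\|$ is at most $C_j((\tr Q)^{1/2}+n^{0.41}\max_iQ_{ii}^{1/2})$. Apply Markov's inequality.

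(b) Let $S$ be the set of standard coordinates with $|x_i|\le C_0$, for a large constant $C_0$. By Chernoff's bound, $\sum_{i\in S}Q_{ii}\ge\tr Q/2$ w.o.p. Condition on such an $S$ and on the coordinates outside it. Then $\|Q^{1/2}x\|$ is a convex $\|Q\|^{1/2}$-Lipschitz function of independent bounded variables, each of variance at least $1/2$. Its mean square is at least $\tr Q/4$. Talagrand's concentration inequality gives the claim.

(c) By \eqref{char}, the characteristic function of $V^*x_J$ has modulus at most $e^{-c\rho|\theta|^2}$ for $|\theta|\le n^{0.2}$. Apply Esseen's inequality $\PP(|X|\le u)\le Cu^d\int_{|\theta|\le1/u}|\E e^{i\theta\cdot X}|\,d\theta$ in dimension $d=\beta m$.
\end{proof}

For a matrix $Y$, let $\Lambda_1\le\Lambda_2\le\cdots$ be the eigenvalues of $nY^*Y$. For vectors indexed by the rows, respectively the columns, of $Y$, define the norm
\[
[x]^2=x^*(nYY^*+1)^{-1/2}x,\qquad\text{respectively}\qquad [x]^2=x^*(nY^*Y+1)^{-1/2}x .
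\]

\begin{lemma}\label{local}
Let $Y$ be drawn from a background, and fix $\varepsilon>0$ and $m$. W.o.p., $\Lambda_m\le n^\varepsilon$ and $[e_i]^2\le n^{-1+\varepsilon}$ for every coordinate vector on either side.
\end{lemma}

\begin{proof}
Put $g_i(t)=nt\,((nYY^*+t^2)^{-1})_{ii}$ and $\bar g(t)=n^{-1}\sum_ig_i(t)$. Let $0<\delta<\min(\varepsilon/4,0.01)$. We claim that for $n^\varepsilon\le t\le n$, w.o.p.,
\begin{equation}\label{gi}
\bar g(t)\ge n^{-\delta},\qquad \max_ig_i(t)\le n^\delta .
\end{equation}
Let $y^*$ be row $i$, let $Y'$ consist of the other rows, and put $Q=t(nY'^*Y'+t^2)^{-1}$. Schur's formula and interlacing give
\[
1/g_i(t)=t/n+y^*Qy,\qquad \tr Q=\bar g(t)+O(1/t),\qquad\|Q\|\le1/t .
\]
We descend from $t=n$ in at most ten steps of ratio $n^{0.1}$, treating all backgrounds at once. At each step $\max_jQ_{jj}\le n^{-0.89}$ w.o.p. In the first step this follows from $\|Q\|\le1/t$. Later it follows from \eqref{gi} for $Y'^*$ at $tn^{0.1}$, since $tg_j(t)$ increases with $t$.

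W.o.p., at least half of the rows have no entry larger than $n^{0.41}$. For these rows Lemma~\ref{vec}(a) gives $1/g_i\le n^{\delta/4}(\bar g+2)$. Hence $\bar g\ge n^{-\delta/2}$. Now Lemma~\ref{vec}(b) applies to every row and gives $g_i\le Cn^{\delta/2}$. This proves \eqref{gi}. By monotonicity and a dyadic union bound, it holds for all $t$ simultaneously.

Let $t_0=n^\varepsilon$. The inequality
\[
(x+1)^{-1/2}\le\frac{Ct_0^2}{x+t_0^2}+C\int_{t_0}^\infty\frac{dt}{x+t^2},\qquad x\ge0,
\]
together with \eqref{gi} and $g_i(t)\le n/t$, gives $n[e_i]^2\le Cn^{\varepsilon+\delta}$. The same applies to $Y^*$. If $\Lambda_m>t_0^4$, then $\bar g(t_0)\le(C+2\bar g(t_0^2))/t_0$, which contradicts \eqref{gi}. Since $\varepsilon$ can be taken arbitrarily small, the lemma follows.
\end{proof}

\subsection{A smooth substitute for the indicator}

Set
\[
\ell=n^{10^{-6}},\qquad L=\ell^{1000}=n^{0.001},\qquad \eta=Ln^{-1/2}.
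\]
In the rest of this section $0\le s\le\ell$. Fix a large integer $k$ and write $A=[Y,Z]$, where $Z$ consists of the last $k$ columns.

Call a law \emph{light} if $\E[|\xi|^j\one\{|\xi|>n^{0.41}\}]\le C_j$ for every $j$. A $p\times n$ background is \emph{$k$-light} if all entries of $Z$ are light. In that case Lemmas~\ref{local} and \ref{vec}(a) show that, for each column $z$ of $Z$ and each given set $J$, w.o.p.,
\begin{equation}\label{good}
[e_i]^2\le\ell/n,\qquad\Lambda_m\le\ell,\qquad [z_J]^2\le\ell^2\max(|J|/p,\,n^{-0.1}).
\end{equation}
On this event, unit vectors in $\ker Y^*$ and the first $m$ singular vectors of $Y$ have coordinates bounded by $\ell n^{-1/2}$.

Suppose $\Lambda_1>s$. Let $u_j,v_j$ be the left and right singular vectors of $Y$, and let the columns of $U$ be an orthonormal basis of $\ker Y^*$. Put
\[
B=\sum_{j=1}^{n-k}\frac{u_ju_j^*}{\Lambda_j-s},\qquad N=U^*Z,\qquad R=Z^*BZ .
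\]
The pair $(N,R)$ lies in a Euclidean space $\mathcal V$ of fixed dimension: $N$ is $(k+\nu)\times k$, and $R$ is Hermitian of size $k$. Taking a Schur complement in $A^*A-s/n$ gives
\begin{equation}\label{schur}
\Lambda(A)>s\iff\Lambda_1>s\ \text{ and }\ (N,R)\in\mathcal C:=\{N^*N>s(R+1/n)\}.
\end{equation}

Fix a smooth $\vartheta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\mathcal K$ be the Schwartz function on $\mathcal V$ with Fourier transform $\vartheta(|\cdot|/\ell^{40})$. Define
\[
\chi(Y)=\one\{\Lambda_1>s\}\,\vartheta(\ell^{-10}\tr B),\qquad
f(A)=\chi(Y)\,(\one_{\mathcal C}*\mathcal K)(N,R).
\]
As $\mathcal K$ is radial, $f$ does not depend on the choice of $U$. It is smooth, since $\Lambda_1\ge s+\ell^{-10}/2$ on its support. It is invariant under left rotations of $A$ and right rotations of $Y$; by rotations we mean all orthogonal or unitary matrices.

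To record the effect of rescaling rows, let $P=\operatorname{diag}(P_1,\dots,P_p)$ and put
\[
f_{\alpha,\tau}(A)=\partial_A^\alpha\,\partial_P^\tau f(P^{-1/2}A)\big|_{P=I}.
\]
Here $\alpha$ is a multi-index in the real coordinates of the entries.

\begin{proposition}\label{smooth}
Consider a $k$-light background.
\begin{enumerate}
\item[(i)] For multi-indices of fixed order, $\E|f_{\alpha,\tau}|\le C\eta^{|\alpha|}(L/n)^{|\tau|}$.
\item[(ii)] If $Z$ has no exceptional entry, then $|\E f-\PP(\Lambda>s)|\le Cn\ell^{-k}$.
\end{enumerate}
\end{proposition}

The factor $L/n$ in (i) is the approximate symmetry described in the introduction.

\begin{proof}[Proof of (i)]
Work near a point of the support of $f$, and keep $U$ fixed at its value there. Let
\[
\mathcal H=\begin{pmatrix}-\omega P&\sqrt nY\\ \sqrt nY^*&-I\end{pmatrix},\qquad
\mathcal G=(nYY^*-\omega P)^{-1},
\]
so that $\mathcal G$ is the upper left block of $\mathcal H^{-1}$. Integrating over $|\omega|=s+\ell^{-10}/4$, set
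\[
\hat\Pi=-\frac1{2\pi i}\oint\mathcal G\,d\omega,\qquad
\hat B=\frac1{2\pi i}\oint\frac{\mathcal G}{\omega-s}\,d\omega .
\]
For the matrix $P^{-1/2}Y$, the projection on the left kernel is $P^{1/2}\hat\Pi P^{1/2}$, and $B$ is $P^{1/2}\hat BP^{1/2}$. An orthonormal basis of that kernel is $P^{1/2}\hat\Pi U(U^*\hat\Pi U)^{-1/2}$. So the arguments of $f(P^{-1/2}A)$ are
\begin{equation}\label{args}
N=(U^*\hat\Pi U)^{-1/2}U^*\hat\Pi Z,\qquad R=Z^*\hat BZ,\qquad\tr B=\tr P\hat B .
\end{equation}
At the base point $U^*\hat\Pi U=I$.

At $P=I$, the blocks of $\mathcal H^{-1}$ act in the singular bases by $1/(\lambda-\omega)$, $\sqrt\lambda/(\lambda-\omega)$ and $\omega/(\lambda-\omega)$, with $\lambda\in\{0,\Lambda_1,\Lambda_2,\dots\}$. On the contour each is at most $C\ell^{12}(\lambda+1)^{-1/2}$ in modulus. Hence
\begin{equation}\label{res}
|x^*\mathcal H^{-1}x'|\le C\ell^{12}[x][x'],\qquad
\|\mathcal H^{-1}x\|+\|x^*\mathcal H^{-1}\|\le C\ell^{12}[x].
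\end{equation}
Put $\mathbf e_i=\sqrt ne_i$. A derivative of $\mathcal H$ in $Y_{ij}$ is $n^{-1/2}$ times a bounded combination of $\mathbf e_i\mathbf e_j^*$ and its adjoint. A derivative of a column of $Z$ is a unit multiple of $n^{-1/2}\mathbf e_i$. Finally, $\partial P/\partial P_i=n^{-1}\mathbf e_i\mathbf e_i^*$.

Differentiate \eqref{args} by the resolvent identity. After these powers of $n$ are extracted, what remains is bounded by products of the quantities \eqref{res}, with $x,x'$ among the $\mathbf e_i$ and the columns of $U$ and $Z$. The second bound in \eqref{res} serves for the trace. By \eqref{good}, all these vectors satisfy $[x]\le\ell$ w.o.p. Thus a derivative of order $j\ge1$ costs at most $C\ell^{100j}$ besides the extracted powers. The derivatives of $\one_{\mathcal C}*\mathcal K$ of order $j$ are $O(\ell^{40j})$. The chain rule now gives the stated bound w.o.p.

Since $[x]\le\|x\|$, the same computation always bounds $f_{\alpha,\tau}$ by a polynomial in $n$ and $\|Z\|$, uniformly in $Y$. As $Z$ is light, the remaining event contributes a negligible amount.
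\end{proof}

\subsection{Absence of arithmetic structure}

For discrete entries, part (ii) requires that certain vectors stay away from lattices. Fix a set $J$ of at most $n/\ell$ rows. Let $I_J$ be the set of rows outside $J$ which contain no exceptional entry. For each column $\zeta$ of $A$, define
\[
\|x\|_\zeta^2=\sum_{i\in I_J}\bigl(1-|\E e^{i\Re\bar\zeta_ix_i}|^2\bigr).
\]
This depends only on the law of $\zeta$. We use the same notation when $\zeta$ is the conjugate of a row of $Y$, summing over the columns of $Y$ without exceptional entries.

The characteristic function of $\zeta$ at $x$ has modulus at most $e^{-\|x\|_\zeta^2/2}$. Each summand equals $\frac12\E|e^{i\Re(\bar\zeta_i-\bar\zeta_i')x_i}-1|^2$ for an independent copy $\zeta'$, so $\|\cdot\|_\zeta$ satisfies the triangle inequality. Also $\|x\|_\zeta\le\|x\|$ by \eqref{char}.

Call a pair $(W,v)$ \emph{flat} if $W=(w_0,w)$ has two orthonormal columns in $\K^p$, $v$ is a unit vector in $\K^{n-k}$, all their entries are bounded by $n^{-0.49}$, and $\|W_J\|\le1/2$.

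\begin{lemma}\label{arith}
Fix $K_1\ge1$, the set $J$, and a vector $y$ with $\|y\|\le n$. W.o.p., every flat pair which satisfies
\begin{equation}\label{system}
Y^*w_0=0,\qquad Y^*w=h_1v,\qquad Yv=h_2w_0+h_3w+h_4y
\end{equation}
for some $h\in[-1,1]^4$ also satisfies, for every column $\zeta$ of $A$,
\[
\|W\theta\|_\zeta\ge\min(|\theta|/4,\,n^{0.01})\qquad\text{for all }\theta\in\K^2\text{ with }|\theta|\le n^{K_1}.
\]
\end{lemma}

\begin{proof}
For $|\theta|\le cn^{0.49}$, flatness and \eqref{char} give $\|W\theta\|_\zeta\ge|\theta|/4$, and likewise for scalar multiples of $v$. Let $D(W,v)$ be the infimum of those $|\theta|\ge n^{0.02}$ for which either $\|W\theta\|_\zeta<n^{0.01}$ for some column $\zeta$, or $\theta$ is a scalar and $\|\theta v\|_\zeta<n^{0.01}$ for some row $\zeta$. Then $D(W,v)\ge cn^{0.49}$. It suffices to exclude solutions of \eqref{system} in the deterministic set $\mathcal T$ of triples $(W,v,h)$, with $(W,v)$ flat, such that $D\le D(W,v)<2D$. Here $D$ runs over dyadic values between $cn^{0.49}$ and $n^{K_1}$.

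\emph{Covering $\mathcal T$.} Suppose $x=W\theta$ has $\|x\|_\zeta<n^{0.01}$ and $D\le|\theta|<2D$; the case of $\theta v$ is the same. Record $\zeta$ and the grid cube of side $c_0/2$ containing $x_{I_J}$. By a volume bound, the number of possible cubes is at most
\[
(C+CD/\sqrt n)^{\beta p}\le(CDn^{-0.49})^{\beta p}.
\]
By \eqref{char} and the triangle inequality, the cube determines $x_{I_J}$ to within $4n^{0.01}$. Record the rest of $x$, and $\theta$, to within $1$. Record $v$ and $W\theta^\perp$ to within $1/D$, where $\theta^\perp=(-\bar\theta_2,\bar\theta_1)/|\theta|$, and $h$ to within $1/(nD)$. This divides $\mathcal T$ into at most
\begin{equation}\label{cells}
n^{o(n)}(D^3n^{-0.49})^{\beta n}
\end{equation}
cells, in each of which $W$ and $v$ vary by at most $Cn^{0.01}/D$. Choose a representative from each nonempty cell.

W.o.p., at most $\log n$ entries of $Y$ are exceptional or larger than $n^{0.501}$. By the matrix Bernstein inequality, setting them to zero leaves a matrix of norm at most $n^{0.51}$ w.o.p. Discard the scalar equations of \eqref{system} in which these entries occur; there are $n^{O(\log n)}$ possibilities for the discarded set. If a cell contains a solution, its representative satisfies the other equations up to a Euclidean error $Cn^{0.52}/D$.

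\emph{The probability for one representative.} Let $\delta=1/(100K_1)$. There are sets $I_0$ of rows and $J_0$ of columns, each of size at most $2\delta n$, with the following property: for all $\zeta$ and $n^{0.02}\le|\theta|<D$, the sums defining $\|W\theta\|_\zeta^2$ and $\|\theta v\|_\zeta^2$ remain at least $n^{0.01}$ when restricted to $I_0$ and $J_0$. Indeed, the full sums are at least $n^{0.02}$, so random sets of density $\delta$ work, by Chernoff's bound and a $1$-net in $\theta$.

Condition on the entries outside the blocks $I_0\times J_0^c$ and $I_0^c\times J_0$. The rows of $Y^*W$ indexed by $J_0^c$ and the coordinates of $Yv$ indexed by $I_0^c$ are then independent. Let $X$ be one of them, of real dimension $d$. Its characteristic function $\varphi$ is at most $e^{-n^{0.01}/2}$ in modulus for $n^{0.02}\le|\theta|<D$. With $u=n^{0.02}/D$, for every $x_0$,
\[
\E e^{-|X-x_0|^2/u^2}\le Cu^d\int e^{-u^2|\theta|^2/4}|\varphi(\theta)|\,d\theta\le C(n^{0.04}/D)^d .
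\]
The squared errors must sum to at most $Cnu^2$. By the exponential Markov inequality, this has probability at most $C^n(n^{0.04}/D)^{3\beta n(1-3\delta)}$. Multiplying by \eqref{cells} gives at most $n^{o(n)}(n^{-0.37}D^{9\delta})^{\beta n}\le n^{-n/4}$.
\end{proof}

\subsection{High frequencies}

Assume the hypotheses of Proposition~\ref{smooth}(ii). For $(T_0,T)\in\mathcal V$, let
\[
\varphi_Y(T_0,T)=\E_Z\exp\bigl(i\Re\tr T_0^*N+i\tr TR\bigr).
\]

\begin{lemma}\label{fourier}
For fixed $K_1$, the quantity $\E[\one\{\chi\ne0\}\,|\varphi_Y(T_0,T)|]$ is negligible, uniformly for $\ell^{40}\le|(T_0,T)|\le n^{K_1}$.
\end{lemma}

\begin{proof}
On $\{\chi\ne0\}$ we have $(\Lambda_j+1)/(\Lambda_j-s)\le C\ell^{11}$ for all $j$.

\emph{Case 1: $|T|\ge\ell^{20}$.} Choose $l$ with $t:=\|Te_l\|\ge c\ell^{20}$, and let $\zeta$ be column $l$ of $Z$. Let $J$ be a random set of rows of density $\rho=\ell^{-32}$, and let $Z'$ be an independent copy of $Z$. Put
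\[
y=\frac{(Z-Z')_J\,Te_l}{\sqrt2\,t},\qquad w=By,\qquad v=\sqrt nY^*w .
\]
Apply Cauchy--Schwarz to the expectation over $Z_{J^c}$, which duplicates $Z_J$. The difference of the two phases is affine in $Z_{J^c}$, with linear part $2\Re\tr(Z_{J^c}^*B(Z-Z')_JT)$. Integrating column $l$ gives
\begin{equation}\label{dec}
|\varphi_Y|^2\le\E_{J,y}\exp\bigl(-\tfrac12\|2\sqrt2\,t\,w\|_\zeta^2\bigr).
\end{equation}

W.o.p., $|J|\le2\rho n$, $\|y\|\le n$ and $[y]\le C\ell\sqrt\rho$. Then $\|w\|,\|v\|\le C\ell^{11}[y]\le1$, and the coordinates of $w$ and $v$ are at most $C\ell^{11}[e_i][y]\le\ell^{13}\sqrt{\rho/n}$.

For a lower bound, apply Lemma~\ref{vec}(c) to $V=(u_1,\dots,u_m)$. Outside an event of probability $C\ell^{-m}$ we have $\|V^*y\|\ge\sqrt\rho/\ell$. Since $\Lambda_m\le\ell$, this gives $\|w\|,\|v\|\ge\ell^{-2}\sqrt\rho=\ell^{-18}$.

Let $w_0$ be a unit vector in $\ker Y^*$ with $UU^*y=\|U^*y\|w_0$. The vectors $w_0$, $w/\|w\|$ and $v/\|v\|$ have coordinates at most $\ell^{15}n^{-1/2}$, so they form a flat pair. The identity
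\[
\sqrt n\,Yv=y-UU^*y+sw
\]
and the bound $\|U^*y\|\le[y]\le1$ show that this pair solves \eqref{system}, with $h=O(\ell^{19}n^{-1/2})$. Since $(J,y)$ is independent of $Y$, Lemma~\ref{arith} applies, with $K_1+1$ in place of $K_1$. The exponent in \eqref{dec} is thus at most $-c\ell^4$ outside an event of probability $C\ell^{-m}$, and $m$ is arbitrary.

\emph{Case 2: $|T|<\ell^{20}$.} Now some column $x=UT_0e_l$ has norm at least $c\ell^{40}$. Apply Lemma~\ref{arith} with $J=\emptyset$, $y=0$, $w_0=x/\|x\|$ and $(w,v)=(u_1,v_1)$. W.o.p., $\|x\|_\zeta\ge c\ell^{40}$, where $\zeta$ is column $l$ of $Z$.

Divide the rows into $O(\ell^{70})$ fixed blocks of size at most $n\ell^{-70}$. One block $I$, depending only on $Y$ and $T_0$, contributes at least $c\ell^{10}$ to $\|x\|_\zeta^2$. By \eqref{good}, the variable
\[
X=\tr T(R-Z_{I^c}^*BZ_{I^c})
\]
satisfies $|X|\le C\ell^{20}\ell^{11}\ell^{-34}\ell=C\ell^{-2}$ w.o.p. Its moments are polynomially bounded in $n$. Replacing $e^{iX}$ by its Taylor polynomial of degree $j$ therefore costs $O(\ell^{-2j})$ in expectation.

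Given $Y$ and $Z_{I^c}$, the remaining phase is linear in $Z_I$. The Taylor polynomial is a sum of $n^{O(j)}$ monomials in $Z_I$, whose coefficients are bounded by a polynomial in $n$ and $\|Z_{I^c}\|$. Each monomial involves at most $2j$ rows, and integrating the other rows of $I$ gives a factor at most $e^{j-c\ell^{10}}$. Since $j$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{smooth}(ii)]
We first show that $\PP(\Lambda(A)>s,\ \chi\ne1)\le Cn\ell^{-k}$. On this event $\Lambda_1>s$ and $\tr B>\ell^{10}$. By \eqref{good}, $\sum_j(\Lambda_j+1)^{-1/2}\le\ell$, so
\[
\tr B\le\ell\Bigl(1+\frac{s+1}{\Lambda_1-s}\Bigr),\qquad\text{and hence}\qquad\Lambda_1-s\le C\ell^{-8}.
\]

If $s\ge\ell^{-2}$, the diagonal entries of the inequality in \eqref{schur} give
\[
|u_1^*z|^2\le\|U^*z\|^2(\Lambda_1-s)/s\le C\ell^{-4}
\]
for each of the $k$ columns $z$ of $Z$. By Lemma~\ref{vec}(c), this has probability $O(\ell^{-2k})$.

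If $s<\ell^{-2}$, then $\Lambda_1\le2\ell^{-2}$. Let $d_j$ be the distance from column $j$ of $Y$ to the span of the others. As $\sum_j\Lambda_j^{-1}=n^{-1}\sum_jd_j^{-2}$, some $d_j$ is at most $2/\ell$. The orthogonal complement of that span has dimension at least $k$. By Lemma~\ref{local} for the minor, its unit vectors have coordinates below $n^{-1/3}$ w.o.p. Lemma~\ref{vec}(c) and a union bound give probability $O(n\ell^{-k})$.

Let $\mathsf m$ be the law of $(N,R)$ given $Y$. By \eqref{schur}, it remains to compare $\mathsf m(\mathcal C)$ with $(\mathsf m*\mathcal K)(\mathcal C)$ on $\{\chi\ne0\}$. Take a Schwartz probability density on $\mathcal V$ whose Fourier transform is supported in the unit ball, and let $\mathcal J$ be its rescaling to width $n^{-K_1}$. By Lemma~\ref{fourier}, Fourier inversion and Markov's inequality, w.o.p.,
\[
\|(\mathsf m-\mathsf m*\mathcal K)*\mathcal J\|_\infty\le n^{-K_1}.
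\]
In particular, $\mathsf m*\mathcal J$ and $\mathsf m*\mathcal K$ have densities bounded by $n^{C}$, with $C$ independent of $K_1$. By \eqref{good}, all these measures have negligible expected total variation outside the ball of radius $n$. So the two masses of $\mathcal C$ differ by $O(n^{C-K_1})$ after convolution with $\mathcal J$.

Up to a negligible term, that convolution changes the mass of $\mathcal C$ by at most the total variation carried by the $n^{-K_1/2}$-neighborhood of $\partial\mathcal C$. For $\mathsf m$, this is at most twice the $\mathsf m*\mathcal J$ mass of the doubled neighborhood. The boundary lies in the hypersurface $\det(N^*N-sR-s/n)=0$, of degree $2k$. By Wongkew's theorem \cite{Won}, the $\delta$-neighborhood of such a hypersurface meets the ball of radius $n$ in volume $O(\delta n^{\dim\mathcal V-1})$, for $\delta\le1$. The total error is thus $O(n^{C-K_1/2})$, and $K_1$ is arbitrary.
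\end{proof}

\section{The hard edge of general ensembles}

\subsection{Cancellations in the exchange of entries}

If $\mu$ is standard, Taylor's formula at $0$ with integral remainder gives
\begin{equation}\label{swap}
\int h\,d(\mu-\g)=\sum_{|\alpha|=3}c_\alpha\,\partial^\alpha h(0)+\sum_{|\alpha|=4}\int\partial^\alpha h\,d\lambda_\alpha .
\end{equation}
The numbers $c_\alpha$ and the total variations of the signed measures $\lambda_\alpha$ are bounded in terms of $C_4$. Writing $\lambda_\alpha=(\lambda_\alpha^++\delta_0)-(\lambda_\alpha^-+\delta_0)$, we see that $\lambda_\alpha$ is a bounded combination of two probability laws. They are light if $\mu$ is light.

Consider $\E f_{\alpha,\tau}$ under a $k$-light background. Suppose a bounded set of entries is \emph{marked}, including the exceptional entries and those on which $\alpha$ acts. A \emph{line} is a row or one of the first $n-k$ columns. We define two kinds of \emph{cancellation}.
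\begin{itemize}
\item An \emph{odd line} is a line whose marked entries all have law $\delta_0$, and on which $\alpha$ has odd total degree.
\item An \emph{isolated entry} is a marked entry $(i,j)$, with $j\le n-k$ and $\tau_i=0$, on which $\alpha$ has degree four, and which is the only marked entry in its row and in its column. Its law is arbitrary.
\end{itemize}

\begin{proposition}\label{gain}
If there are at least $m$ cancellations, then
\[
|\E f_{\alpha,\tau}|\le C\eta^{|\alpha|}(L/n)^{|\tau|}\,n^{-m/3}.
\]
\end{proposition}

\begin{proof}
We use induction on $m$, for all $\alpha$, $\tau$ and backgrounds at once. The case $m=0$ is Proposition~\ref{smooth}(i). For $m\ge1$, select one cancellation and reserve $m-1$ others.

\emph{Making a line Gaussian.} Take a line which neither is nor contains a reserved cancellation. Replace its unmarked entries by Gaussians one at a time, using \eqref{swap}. Each error term has one more marked entry and at least three more derivatives. The new mark destroys at most one reserved cancellation, through the line crossing ours, and it does so for only $O(1)$ positions. By induction, the total error is at most
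\begin{equation}\label{exch}
C(n+n^{1/3})\eta^3\le n^{-0.49}
\end{equation}
times the bound for $m-1$ cancellations.

\emph{An odd line.} Make it Gaussian. Changing the sign of this line now preserves the law and changes the sign of $f_{\alpha,\tau}$. The expectation therefore vanishes.

\emph{An isolated entry $(i,j)$.} Make the rest of row $i$ and column $j$ Gaussian. Let $\alpha_0$ be $\alpha$ without its four derivatives in $A_{ij}$. Put $h=f_{\alpha_0,\tau}$ and, for $x\in\K=\mathbb R^\beta$,
\[
u(x)=\E[h\mid A_{ij}=x],\qquad v_l(x)=\beta^{-1}\E[\nabla_{il}^2h\mid A_{ij}=x]\quad(l\ne j),
\]
where $\nabla^2_{il}$ is the Laplacian in the entry $(i,l)$. Let
$\mathsf b=\eta^{|\alpha_0|}(L/n)^{|\tau|}n^{-(m-1)/3}$.
Write $\cO(X)$ for a function of $x$ whose derivatives of order $d\le3$ are bounded by $C\eta^dX$, uniformly in $x$. The induction hypothesis gives such uniform bounds, because $\delta_x$ is an allowed exceptional law. It suffices to prove that $\nabla u=\cO(n^{-1/3}\eta\mathsf b)$.

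The function $f(P^{-1/2}A)$ is unchanged if row $i$ of $A$ is multiplied by $t$ and $P_i$ by $t^2$. Neither $\alpha_0$ nor $\tau$ involves this row, so
\[
\sum_lA_{il}\cdot\nabla_{il}h=-2f_{\alpha_0,\tau+e_i}.
\]
Gaussian integration by parts and the induction hypothesis give
\begin{equation}\label{ward}
x\cdot\nabla u+\sum_{l\ne j}v_l=\cO(\mathsf bL/n).
\end{equation}

Call $l$ \emph{free} if $l\le n-k$ and column $l$ has no marked entry. There are $n'=n-O(1)$ free indices. For the other $l\ne j$, marking $(i,l)$ destroys at most one reserved cancellation, so $v_l=\cO(n^{1/3}\eta^2\mathsf b)$.

For a free $l$, make column $l$ Gaussian, and then set $A_{il}=0$. The first operation has relative cost \eqref{exch}. The second has relative cost $C\eta^2$, by Taylor's formula to second order and the induction hypothesis. Once both columns are Gaussian, the expectation $\tilde u(x,x')$ of $h$ given $(A_{ij},A_{il})=(x,x')$ is a radial function on $\K^2$, since $h$ is invariant under rotations mixing these two columns. Thus $\nabla_x\tilde u(x,0)=\beta^{-1}x\,\nabla_{x'}^2\tilde u(x,0)$. Undoing the two operations, we get
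\begin{equation}\label{rot}
\nabla u-x\,v_l=\cO(n^{-0.49}\eta\mathsf b)+x\,\cO(n^{-0.49}\eta^2\mathsf b).
\end{equation}

Sum \eqref{rot} over the free $l$ and use \eqref{ward}. The function $u$ is radial, so $x(x\cdot\nabla u)=|x|^2\nabla u$. We obtain
\[
(n'+|x|^2)\nabla u=\cO(n^{0.51}\eta\mathsf b)+x\,\cO(n^{-0.48}\mathsf b).
\]
Since $1/(n'+|x|^2)=\cO(1/n)$ and $x/(n'+|x|^2)=\cO(n^{-1/2})$, it follows that $\nabla u=\cO(n^{-0.48}\eta\mathsf b)$.
\end{proof}

\subsection{Asymptotic expansion of the distribution function}

\begin{proof}[Proof of Theorem~\ref{cluster}]
For $t\in[0,1]$, the law $\mu_e^t=\g+t(\mu_e-\g)$ is standard. Define $\Delta_E^t$ like $\Delta_E$, with $\mu_e^t$ in place of $\g$ outside $E$. Under $\prod_e\mu_e^t$, the probability that $\Lambda>s$ is the polynomial $\sum_Et^{|E|}\Delta_E$, and its $r$th derivative is $r!\sum_{|E|=r}\Delta_E^t$. By Taylor's formula it suffices to show, uniformly in $t$, that
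\begin{equation}\label{rem}
\sum_{|E|=r}|\Delta_E^t|\le Cn^{-r/7}.
\end{equation}
For $s>\ell$ every term is negligible by Lemma~\ref{local}. So let $s\le\ell$ and fix $E$.

\emph{Finding light columns.} Every standard law $\mu$ can be written as $\mu'+\lambda$, where $\mu'$ is standard and light and $\lambda$ has total variation $O(n^{-1.6})$. Indeed, the measure
\[
\mu|_{\{|x|>n^{0.4}\}}+n^{-1.6}\mu|_{\{|x|\le n^{0.4}\}}\le\mu
\]
has mass of order $n^{-1.6}$ and second moment $O(n^{-0.8})$. To obtain $\mu'$, replace this part of $\mu$ by the multiple of a Gaussian law with the same moments of order at most two. The new part has fourth moment $O(1)$.

Choose $q$ disjoint groups of $k$ columns which do not meet $E$, and expand each law in them as $\mu'+\lambda$. Let $E'$ be the set of entries at which $\lambda$ is taken. The terms with $|E'|\ge q$ contribute $O(n^{-0.6q})$ in total. If $|E'|<q$, one group avoids $E'$, and we move it to the last $k$ positions. The term is then a combination of $O(1)$ $k$-light backgrounds, with coefficients $O(n^{-1.6|E'|})$ and exceptional set $E'$.

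By Proposition~\ref{smooth}(ii), we may replace the indicator by $f$ in each of these terms. For $q$ and $k$ large in terms of $r$, the total error in $\Delta_E^t$ is $O(n^{-3r})$, which is acceptable in \eqref{rem}.

Now apply \eqref{swap} at each $e\in E$, mark $E\cup E'$, and use Proposition~\ref{gain}. Each element of $E'$ destroys at most one of the cancellations provided by $E$, through its row. Since
\[
\sum_{|E'|<q}\bigl(n^{-1.6}n^{1/3}\bigr)^{|E'|}=O(1),
\]
it is enough to sum the bounds obtained for $E'=\emptyset$.

\emph{Counting.} View $E$ as a bipartite graph on rows and columns. A connected component with $d$ edges can be placed in $O(n^{d+1})$ ways. By \eqref{swap}, each edge carries either three derivatives at $0$ or four derivatives. Including the number of placements, a component contributes the following factor.
\begin{itemize}
\item If $d=1$, there are two odd lines or one isolated entry. The factor is at most $Cn^2(\eta^3n^{-2/3}+\eta^4n^{-1/3})$.
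\item If $d=2$, either the two end lines are odd or there are at least seven derivatives. The factor is at most $Cn^3(\eta^6n^{-2/3}+\eta^7)$.
\item If $d\ge3$, the factor is at most $Cn^{d+1}\eta^{3d}$.
\end{itemize}
Each is at most $C(L^4n^{-1/6})^d\le Cn^{-d/7}$. There are finitely many graphs with $r$ edges, so \eqref{rem} follows.
\end{proof}

\subsection{The role of the fourth moment}

\begin{proof}[Proof of Theorem~\ref{main}]
For $s>n$, the quantities $\bar F_A$, $\bar F_n$ and $sF_n'$ are negligible. Let $s\le n$. We have $\Delta_\emptyset=\bar F_n$. By Theorem~\ref{cluster}, it remains to evaluate $\sum_{|E|=r}\Delta_E$ for $1\le r\le7K$. After permuting rows and columns, $E$ lies in the $r\times r$ corner. Then $\Delta_E$ is the integral of $\Phi$ against $\mu_e-\g$ on $E$ and $\g$ on the rest of the corner. We insert Proposition~\ref{corner}. The constant $\Phi_0$ integrates to zero, and the exponential errors are negligible.

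Consider first any function $h(X/\sqrt n)$, where $h$ has bounded derivatives and is invariant under sign changes of rows and columns. Integrate the Gaussian entries, and apply \eqref{swap} to the entries of $E$. Each edge gives a factor $O(n^{-3/2})$. If an edge has an endpoint of degree one, the function is even in that entry. The cubic term then vanishes, and the factor is $O(n^{-2})$.

Each vertex can be placed in $O(n)$ ways; share this factor equally among the edges at that vertex. An isolated edge then has total weight $O(1)$. Any other edge has weight $O(n^{3/2}n^{-2})$ or $O(n\cdot n^{-3/2})$, that is, $O(n^{-1/2})$. A graph which is not a matching has at least two such edges. So the integrals of $h$ sum to $O(1)$ over all $E$, and to $O(1/n)$ over those $E$ which are not matchings.

Consequently, the term $n^{-2}\mathcal R$ contributes $O(s_*n^{-2})$ in total. So does the trace term, summed over non-matchings. If $E$ is a matching, put it on the diagonal. Integrating the off-diagonal Gaussian entries turns the trace into
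\[
\sum_{e\in E}\frac1{1+|X_e|^2/n}+\frac1n\,h\bigl((X_e/\sqrt n)_{e\in E}\bigr),
\]
where, by Taylor's formula, $h$ has bounded derivatives and is even in each variable. The second part again contributes $O(s_*n^{-2})$. The first integrates to zero when $r\ge2$, since each $\mu_e-\g$ has mass zero.

Only single entries remain. Using $1/(1+u)=1-u+u^2/(1+u)$, we find
\[
\sum_e\int\frac{d(\mu_e-\g)(x)}{1+|x|^2/n}=\frac pn\bigl(\kappa_n+O(1/n)\bigr).
\]
Hence, up to $O(n^{-K})$,
\[
\bar F_A(s)=\bar F_n(s)+\frac{\kappa_n}n\,s\bar F_{n-1}'(s)+O(s_*n^{-2}).
\]
By Proposition~\ref{Fn}, we may replace $F_{n-1}'$ by $F_n'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Formula \eqref{limit} follows from Theorem~\ref{main} and Proposition~\ref{Fn}, as $a/\beta=(\nu+1)/2-1/\beta$. For a fixed entry law, $\kappa_n\to\kappa$ by dominated convergence. Moreover,
\[
n(\kappa-\kappa_n)=\E\frac{|\xi|^6}{1+|\xi|^2/n}
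\]
increases to $\E|\xi|^6\in(0,\infty]$. Since $sF_\infty'(s)$ is bounded and not identically zero, the remaining claims follow.
\end{proof}

\begin{remark}\label{sharp}
Suppose the entries are copies of a bounded $\xi$ whose moments of order at most five agree with those of a standard Gaussian variable $g$. Taylor's formula to sixth order then gives a factor $O(n^{-3})$ for each edge in the proof of Theorem~\ref{main}. All contributions are $O(n^{-3})$, except that of the trace term for single entries. Evaluating it gives
\[
F_A(s)=F_n(s)-\frac{\E|\xi|^6-\E|g|^6}{n^2}\,sF_\infty'(s)+O(n^{-3}).
\]
Thus no formula involving only the first five moments of the entries can have error $o(n^{-2})$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ber} R. Berkowitz. A quantitative local limit theorem for triangles in random graphs. arXiv:1610.01281.
\bibitem{Bor} F. Bornemann. A note on the expansion of the smallest eigenvalue distribution of the LUE at the hard edge. \emph{Ann. Appl. Probab.} 26 (2016).
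\bibitem{CMS} C. Cacciapuoti, A. Maltsev and B. Schlein. Local Marchenko--Pastur law at the hard edge of sample covariance matrices. \emph{J. Math. Phys.} 54 (2013).
\bibitem{CL} Z. Che and P. Lopatto. Universality of the least singular value for sparse random matrices. \emph{Electron. J. Probab.} 24 (2019).
\bibitem{CTV} K. Costello, T. Tao and V. Vu. Random symmetric matrices are almost surely nonsingular. \emph{Duke Math. J.} 135 (2006).
\bibitem{Ede} A. Edelman. Eigenvalues and condition numbers of random matrices. \emph{SIAM J. Matrix Anal. Appl.} 9 (1988), 543--560.
\bibitem{EGP} A. Edelman, A. Guionnet and S. P\'ech\'e. Beyond universality in random matrix theory. \emph{Ann. Appl. Probab.} 26 (2016), 1659--1697.
\bibitem{FRS} P. J. Forrester, A. A. Rahman and B.-J. Shen. The random matrix hard edge: applications, exact PDFs and large $N$ expansions. arXiv:2611.10990.
\bibitem{FT} P. J. Forrester and A. K. Trinh. Finite size corrections at the hard edge for the Laguerre $\beta$ ensemble. arXiv:1903.08823.
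\bibitem{Gong} S. Gong. The Spielman--Teng bound with the optimal exponential rate. arXiv:2612.05941.
\bibitem{HC} H. He and G. Cheng. The smallest singular value of a random sign matrix: the Spielman--Teng conjecture. arXiv:2611.32090.
\bibitem{LTV} G. Livshyts, K. Tikhomirov and R. Vershynin. The smallest singular value of inhomogeneous square random matrices. \emph{Ann. Probab.} 49 (2021).
\bibitem{PS} A. Perret and G. Schehr. Finite $N$ corrections to the limiting distribution of the smallest eigenvalue of Wishart complex matrices. \emph{Random Matrices Theory Appl.} 5 (2016), 1650001.
\bibitem{RV} M. Rudelson and R. Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.} 218 (2008).
\bibitem{SSS} A. Sah, J. Sahasrabudhe and M. Sawhney. On the Spielman--Teng conjecture. arXiv:2405.20308.
\bibitem{TV} T. Tao and V. Vu. Random matrices: the distribution of the smallest singular values. \emph{Geom. Funct. Anal.} 20 (2010).
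\bibitem{Ver} R. Vershynin. Invertibility of symmetric random matrices. \emph{Random Structures Algorithms} 44 (2014).
\bibitem{Wang} H. Wang. Optimal smoothed analysis and quantitative universality for the smallest singular value of random matrices. arXiv:2211.03975.
\bibitem{Won} R. Wongkew. Volumes of tubular neighbourhoods of real algebraic varieties. \emph{Pacific J. Math.} 159 (1993).
\end{thebibliography}

\end{document}
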